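\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\title{Nikishin systems on star-like sets: necessary and sufficient conditions for universality at the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiple orthogonal polynomials $Q_\nu$ of a Nikishin system of $p\geq2$ compactly supported measures on stars that may meet at the origin. For positive exponents with sum less than one, we prove that three properties are equivalent: regular variation of the generating measures at the origin, convergence of the rescaled polynomials to hypergeometric functions ${}_0F_p$, and regular variation of certain sums formed from the recurrence coefficients. When they hold, the Christoffel--Darboux kernel converges to the Meijer $G$-kernel. The measures may be singular, and no regularity is required away from the origin. The proof rests on a rigidity theorem for non-selfadjoint strings of order $p+1$.
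\end{abstract}

\section{Introduction}

Polynomials generated by a recurrence
\begin{equation}\label{rec}
\zeta Q_\nu(\zeta)=Q_{\nu+1}(\zeta)+a_\nu Q_{\nu-p}(\zeta)\quad(\nu\geq p),\qquad Q_\ell(\zeta)=\zeta^\ell\quad(0\leq\ell\leq p),
\end{equation}
with $a_\nu>0$ are multiple orthogonal on a star of $p+1$ rays \cite{AKV}. Their connection with Nikishin systems was found in \cite{AKS,DL}. L\'opez-Garc\'ia and Mi\~na-D\'iaz \cite{LM} started from a Nikishin system on stars, proved that \eqref{rec} holds with positive coefficients, and asked how the measures govern $Q_\nu$ and $a_\nu$. They obtained weak asymptotics, and ratio asymptotics followed in \cite{LL}. Both papers work on the global scale, and both assume that consecutive stars are disjoint.

When the stars meet, all $p$ measures interact at the origin, and local limits appear there that have no counterpart in ordinary orthogonality. Functions ${}_0F_p$ occur in the Mehler--Heine formulas for classical multiple orthogonal polynomials \cite{VA}. Kernels built from Meijer $G$-functions occur in the Cauchy--Laguerre model \cite{BGS} and in products of Ginibre matrices \cite{KZ}. Their universality was conjectured for Cauchy matrix chains in \cite{BB}, and was proved for some Muttalib--Borodin ensembles in \cite{KM,Mol}. To our knowledge, all published results of this kind need explicit formulas or analytic weights.

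Much more is known for $p=1$. After the work of Lubinsky \cite{Lub}, a purely local sufficient condition for universality was found in \cite{ELS}, and necessary and sufficient conditions in \cite{ELW}. Kasahara \cite{Kas} had proved a related Tauberian theorem for Krein strings. These last three papers depend on the inverse spectral theory of Krein and de Branges \cite{dB}, which concerns selfadjoint problems.

We prove necessary and sufficient conditions for every $p\geq2$. Let $\sigma_0,\dots,\sigma_{p-1}$ generate the Nikishin system, and let $\alpha_0,\dots,\alpha_{p-1}$ be positive numbers with sum less than one. Theorem~\ref{main} says that each function $t\mapsto\sigma_k(\{|\zeta|^{p+1}\leq t\})$ is regularly varying at $0$ with index $\alpha_k$ if and only if the $Q_\nu$ have ${}_0F_p$ scaling limits with the corresponding parameters. It also gives an equivalent condition on the $a_\nu$, and it expresses the scale through them. Theorem~\ref{kernel} adds the convergence of the Christoffel--Darboux kernel to the Meijer $G$-kernel. Measures with a positive continuous density at the origin are the case $\alpha_k=1/(p+1)$. Exponents with sum at least one are not treated here.

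The scheme of rescaling, compactness and uniqueness is taken from \cite{Kas,ELS}, and the main difficulty is the uniqueness. Scaling limits of \eqref{rec} are differential systems of order $p+1$ whose coefficients are arbitrary measures. The uniqueness theorems of \cite{Yur,Bon} need regular leading coefficients, and the solution for the cubic string in \cite{LS} concerns finitely many masses. Theorem~\ref{rigid} supplies what is needed. Its proof follows de Branges in subtracting a Cauchy transform and applying the Phragm\'en--Lindel\"of principle. In place of selfadjointness it uses an inequality that links each level of the Nikishin hierarchy to its two neighbors.

The paper is organized as follows. Section~\ref{sec:nik} defines Nikishin systems on touching stars, and Section~\ref{sec:strings} develops the direct theory of strings. Section~\ref{sec:rec} identifies \eqref{rec} with a string. The rigidity theorem is proved in Section~\ref{sec:rigid}, and the asymptotic results are stated and proved in Section~\ref{sec:asym}.

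\section{Nikishin systems on touching stars}\label{sec:nik}

\subsection{Definition of the system}

Fix $p\geq2$ and put $n=p+1$. We always write $\nu=dn+\ell$ with $0\leq\ell\leq p$, and we use the variables
\[
z=-\zeta^n,\qquad w_k=(-1)^kz,\qquad \Omega_k=\{z:w_k\notin(-\infty,0]\}.
\]
Objects belonging to level $k$ are often regarded as functions of $w=w_k$. Note that $w_{k\pm1}=-w_k$.

For $0\leq k<p$, let $\sigma_k$ be a finite positive measure with infinite compact support in $\{\zeta:(-1)^k\zeta^n\geq0\}$. We assume that it is invariant under rotation by $2\pi/n$ and has no mass at $0$. Let $\rho_k$ be its image under $\zeta\mapsto|\zeta|^n$, and let $[0,B]$, $B\geq2$, contain the supports of all the $\rho_k$. The \emph{Nikishin matrix} $N=(N_{kj})_{k,j=0}^p$ is the upper unitriangular matrix defined, from the last row upwards, by
\begin{equation}\label{nikmat}
d\rho_{kj}(t)=N_{k+1,j}\big|_{w_{k+1}=t}\,d\rho_k(t),\qquad N_{kj}=\int\frac{w_k}{w_k+t}\,d\rho_{kj}(t),\qquad k<j.
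\end{equation}
The $\rho_{kj}$ are finite positive measures. We write $N_k$ for the $k$th row and $m_k=N_{k,k+1}$. The Nikishin system consists of the measures
\[
ds_j(\zeta)=\zeta^{-j}N_{1,j+1}\,d\sigma_0(\zeta),\qquad 0\leq j<p.
\]
Integrals against $s_j$ are limits of integrals over $|\zeta|>\delta$. Thus $\int\zeta^{in+j}ds_j=\int t^id\rho_{0,j+1}$, and all other moments vanish. If the supports avoid the origin, this is the system of \cite{LM}, and $\int(\zeta-\eta)^{-1}ds_j(\eta)=\zeta^{-j-1}N_{0,j+1}$ by \cite[Section 2.1]{LM}.

Let $Q_\nu$ be the monic polynomial of least degree such that
\begin{equation}\label{orth}
\int Q_\nu(\zeta)\,\zeta^l\,ds_j(\zeta)=0\qquad\text{whenever } lp+j<\nu .
\end{equation}

\begin{theorem}[{\cite[Sections 2 and 3]{LM}}]\label{LMthm}
Suppose that the supports avoid the origin. Then $Q_\nu(\zeta)=\zeta^\ell\cQ_\nu(\zeta^n)$, where $\cQ_\nu$ has degree $d$ and all its zeros lie in $(0,B]$. Moreover, \eqref{rec} holds with $a_\nu>0$.
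\end{theorem}

\subsection{Two basic properties}

Suppose that $P$ and $Q$ are analytic near the negative $w_k$-axis. By Stieltjes inversion,
\begin{equation}\label{jump}
\text{the jump of } m_kP+Q \text{ at } w_k=-t \text{ is the measure } 2\pi i\,P(-t)\,t\,d\rho_k(t).
\end{equation}
In particular, $N_k-m_kN_{k+1}$ is analytic in $\Omega_{k+1}$. The second property is a weak form of the Chebyshev property of Nikishin systems.

\begin{lemma}\label{indep}
If the real polynomials $A_k,\dots,A_p$ are not all zero, then $f=\sum_{j\geq k}A_jN_{kj}$ has finitely many zeros on $w_k>0$.
\end{lemma}

\begin{proof}
We use downward induction on $k$. The claim is clear if $A_j=0$ for all $j>k$. Otherwise, let $g(t)$ be the value of $\sum_{j>k}A_jN_{k+1,j}$ at $w_k=-t$. It has finitely many positive zeros, so there is a polynomial $r\neq0$ with $r(-t)g(t)\geq0$ for $t>0$. By \eqref{nikmat},
\[
r(w)f(w)+\int\frac{t\,r(-t)g(t)}{w+t}\,d\rho_k(t)
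\]
is a polynomial. Hence a derivative of $rf$ of high order has no positive zero, and Rolle's theorem applies.
\end{proof}

\section{Strings of order $p+1$}\label{sec:strings}

\subsection{Transfer matrices and their minors}

A \emph{string} is a vector $h=(h_0,\dots,h_p)$ of nonnegative, locally integrable functions on $[0,\infty)$ whose sum has infinite integral. We identify strings that differ by a change of variable. Unless stated otherwise, we use the \emph{normalized} representative, for which $\sum h_j=1$. Convergence $h^{(i)}\to h$ means that $\int_0^xh^{(i)}_j\to\int_0^xh_j$ for all $x$ and $j$. The set of strings is compact. Piecewise constant strings with a single nonzero entry on each piece are dense in it.

Let $E_je_j=e_{j+1}$ for $j<p$ and $E_pe_p=ze_0$, and let $E_j$ annihilate the other basis vectors of $\mathbb C^n$. The \emph{transfer matrix} $T(x,z)$ solves
\[
T'=HT,\qquad H(x,z)=\sum_{j=0}^ph_j(x)E_j,\qquad T(0,z)=I.
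\]
It has determinant one and depends continuously on $h$, locally uniformly in $(x,z)$. If $\eta^n=z$, a diagonal conjugation by powers of $\eta$ turns $H(x,z)$ into $\eta H(x,1)$. Hence
\begin{equation}\label{order}
\|T(x,z)^{\pm1}\|\leq C(1+|z|)\,e^{x|z|^{1/n}}.
\end{equation}

For $0\leq k<p$, let $T_k=\wedge^{k+1}T$. Its entries are indexed by the $(k+1)$-element subsets of $\mathbb Z/n\mathbb Z$. The \emph{move} $j$ replaces $j$ by $j+1$ in a set $I$, and is allowed when $j\in I$ and $j+1\notin I$. Let $\cE_j$ be the $0$--$1$ matrix of this move. Then
\begin{equation}\label{compound}
T_k'=\Big(\sum_{j<p}h_j\cE_j+w_kh_p\cE_p\Big)T_k .
\end{equation}
So, for $x'<x$, the entries of $T_k(x)T_k(x')^{-1}$ are power series in $w_k$ with nonnegative coefficients.

The \emph{optical length} of the string is
\[
\Lambda(x)=\int_0^x(h_0h_1\cdots h_p)^{1/n}.
\]
We call $h$ \emph{full at} $x'$ if $\int_{x'}^{x'+\delta}h_j>0$ for all $j$ and all $\delta>0$. Any set can be carried into any other by arbitrarily long sequences of moves. This gives the following fact.

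\begin{itemize}
\item[(P)] If $\Lambda(x')<\Lambda(x)$, or if $x'<x$ and $h$ is full at $x'$, then every entry of $T_k(x)T_k(x')^{-1}$ has infinitely many positive coefficients.
\end{itemize}

Indeed, in both cases all iterated integrals of the $h_j$ over $[x',x]$ are positive.

Let $\Delta_k$ be the leading principal minor of $T$ of order $k+1$. The next lemma uses total positivity, as \cite{DL} does for the recurrence \eqref{rec}.

\begin{lemma}\label{zeros}
The function $\Delta_k(x,\cdot)$ has no zeros in $\Omega_k$.
\end{lemma}

\begin{proof}
Since $\Delta_k(x,0)=1$, Hurwitz's theorem reduces the claim to finite products of factors $I+tE_j$ with $t>0$. Draw $n$ horizontal wires, numbered from the top. A factor with $j<p$ is an edge of weight $t$ from wire $j$ to wire $j+1$. Cut each factor with $j=p$ into two edges. One has weight $t$ and runs from wire $p$ to a new sink on the bottom side. The other runs from a new source on the top side to wire $0$. The old sources and sinks are the left and right ends of wires $0,\dots,k$.

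List the new sources and sinks from right to left. The network is planar, so by Lindstr\"om's lemma \cite{FZ} its path matrix
\[
\begin{pmatrix}D&C\\ F&A\end{pmatrix}\qquad\text{(rows: old sinks, new sinks; columns: new sources, old sources)}
\]
is totally nonnegative. Here $C$ is unitriangular and $F$ is nilpotent. Rejoining the cut edges gives
\[
\Delta_k=\det\big(C+zD(I-zF)^{-1}A\big)=\det(I-zK),\qquad K=F-AC^{-1}D.
\]
A minor of $K$ of order $m$ equals $(-1)^{(k+1)m}$ times a minor of the path matrix. Thus $K'=(-1)^{k+1}K$ is totally nonnegative, and so its eigenvalues are nonnegative \cite{Pin}. Finally, $\Delta_k=\det(I+w_kK')$.
\end{proof}

\subsection{Weyl matrices}

For $z\notin\mathbb R$, Lemma~\ref{zeros} lets us write $T(x,z)$ as a lower triangular matrix times an upper unitriangular matrix $N^x[h]$.

\begin{definition}
A \emph{Weyl matrix} of $h$ is a limit, locally uniform off the real axis, of matrices $N^{x_i}[h^{(i)}]$ with $h^{(i)}\to h$ and $x_i\to\infty$.
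\end{definition}

By a diagonal argument, a limit of Weyl matrices of strings $h^{(i)}\to h$ is a Weyl matrix of $h$. Given a Weyl matrix $N$, write $m_k=N_{k,k+1}$ and define a column and a row by
\[
u_k(x)=T_k(x)\,e_0\wedge\dots\wedge e_k,\qquad v_k(x)=(N_0\wedge\dots\wedge N_k)\,T_k(x)^{-1}.
\]
For $k=-1$ and $k=p$ these are constants of norm one. We always have $v_ku_k=1$.

\begin{proposition}\label{weyl}
Let $N$ be a Weyl matrix of $h$.
\begin{itemize}
\item[(i)] The row $v_k(x)$ is analytic in $\Omega_k$ and nonnegative for $w_k>0$.
\item[(ii)] There is an integer $q=q(n)$ such that, with $C$ locally bounded in $x$,
\[
\|u_k(x)\|\,\|v_k(x)\|\leq C\,\Xi(w_k)^q,\qquad \Xi(w)=\frac{(1+|w|)^2}{\operatorname{dist}(w,(-\infty,0])}.
\]
\item[(iii)] The row $N_k$ is analytic in $\Omega_k$, and $N_k-m_kN_{k+1}$ is analytic in $\Omega_{k+1}$.
\end{itemize}
Moreover, let $h$ be any string for which, at some $x$, all entries of all the $u_k(x)$ are positive at $w_k=1$. If $h^{(i)}\to h$, then every sequence $N^{x_i}[h^{(i)}]$ with $x_i\to\infty$, and every sequence of Weyl matrices of the $h^{(i)}$, has a subsequence converging to a Weyl matrix of $h$.
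\end{proposition}

\begin{proof}
First take $N=N^{x_1}[h]$ and $x<x_1$. Then $v_k(x)$ is the top row of $T_k(x_1)T_k(x)^{-1}$ divided by $\Delta_k(x_1)$, so (i) holds.

Fix sets $I$ and $J$. Choose moves $j_1,\dots,j_r$ that carry $I$ into $J$ and include every index, with $r$ bounded in terms of $n$. Suppose that the same moves are allowed starting from $I'$. Then the symmetric difference of the two sets never changes and contains no $j_m$, so $I'=I$. Thus $\cE_{j_r}\cdots\cE_{j_1}$ is the matrix unit that takes $I$ to $J$.

Insert the factors $I+t_mE_{j_m}$ into the string at $x$, and let $\phi(t_1,\dots,t_r;w)$ be the new value of $\Delta_k$ divided by the old one. By Lemma~\ref{zeros}, $\phi\neq0$ when all $t_m\geq0$ and $w\notin(-\infty,0]$. The function $\phi$ is affine in each $t_m$ and equals $1$ at $t=0$. A ray that misses the origin subtends an angle less than $\pi$, so $|\arg\phi|\leq r\pi$. The coefficient of $t_1\cdots t_r$ in $\phi$ is $w^ef$, where $f=u_{k,I}v_{k,J}$ and $e\leq r$. Let all $t_m\to\infty$. By Hurwitz's theorem, either $f\equiv0$, or $f$ has no zeros and $|\arg f|\leq q\pi/2$, with $q=q(n)$. In the second case $f^{1/q}$ has positive real part, and Schwarz's lemma in the variable $\sqrt w$ applies. In both cases,
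\begin{equation}\label{distort}
(C\,\Xi(w))^{-q}f(1)\leq|f(w)|\leq(C\,\Xi(w))^qf(1),
\end{equation}
where $C$ is an absolute constant.

For $x=0$ and $I=\{0,\dots,k\}$, the function $f$ is an arbitrary entry of $v_k(0)$. So by \eqref{distort}, convergence off the real axis implies convergence in $\Omega_k$. Therefore (i) and \eqref{distort} pass to Weyl matrices, and (ii) follows. The entries of $N_k$ are entries of $v_k(0)$, apart from zeros. Those of $N_k-m_kN_{k+1}$ are likewise entries of $v_{k+1}(0)$, up to sign. This proves (iii).

For the last assertion, the relation $v_ku_k=1$ at $w_k=1$ bounds $v_k(x)$ along the sequence. Hence it bounds $v_k(0)$, and \eqref{distort} gives a normal family.
\end{proof}

\subsection{Behavior for large values of the spectral parameter}

\begin{lemma}\label{type}
There are constants $\lambda_k>0$, depending only on $k$ and $n$, such that
\[
w^{-1/n}\log\|u_k(x)\|\to\lambda_k\Lambda(x)\qquad\text{as }w=w_k\to+\infty.
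\]
\end{lemma}

\begin{proof}
Put $r=w^{1/n}$. A diagonal conjugation by powers of $r$ turns \eqref{compound} into $y'=r\sum h_j\cE_jy$. The matrix $\cE=\sum\cE_j$ is irreducible. Let $\lambda_k$ be its Perron root, with positive left and right eigenvectors $\xi$ and $\eta$ such that $\xi\eta=1$.

For positive constants $\bar h_j$, the matrix $\sum\bar h_j\cE_j$ is diagonally conjugate to $(\prod\bar h_j)^{1/n}\cE$. So if the $\bar h_j$ are positive step functions, testing $y$ against a left Perron vector on each step gives
\[
\|y(x)\|\leq C\|y(0)\|\exp\Big(r\lambda_k\int_0^x\max_j\frac{h_j}{\bar h_j}\,\prod_j\bar h_j^{1/n}\Big),
\]
with $C$ independent of $r$. Let $\bar h_j\geq\delta$ tend boundedly to $h_j+\delta$ almost everywhere, and then let $\delta\to0$. This proves the upper bound.

The lower bound is trivial if $\Lambda(x)=0$. Otherwise choose $x'<x$ with $\Lambda(x')$ positive and small. By (P), the entries of $u_k(x')$ are bounded below by a positive constant for $w\geq1$. The numbers $\pi_{IJ}=\xi_I\cE_{IJ}\eta_J/\lambda_k$ form a probability distribution, and both marginals equal $\xi_I\eta_I$. By cyclic symmetry, each move $j=j(I,J)$ has total probability $1/n$. The inequality of the means gives
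\[
\frac{d}{dx}\sum_I\xi_I\eta_I\log y_I=r\lambda_k\sum_{I,J}\pi_{IJ}\,h_{j(I,J)}\frac{y_J/\eta_J}{y_I/\eta_I}\geq r\lambda_k\prod_jh_j^{1/n}.
\]
Integrate over $[x',x]$ and let $\Lambda(x')\to0$.
\end{proof}

Write $v_0=(b_0,\dots,b_p)$ and $b_{p+1}=zb_0$. Then
\begin{equation}\label{adj}
b_j'=-h_jb_{j+1},\qquad 0\leq j\leq p.
\end{equation}

\begin{lemma}\label{start}
If $h$ is full at $x_0$, then $0<b_j(x_0)=o(b_{j+1}(x_0))$ as $z\to+\infty$, for every $j$. If $h$ is not full at $x_0$, then $b_j(x_0)\geq c\,b_{j+1}(x_0)$ for some $j$, some $c>0$ and all $z>0$.
\end{lemma}

\begin{proof}
Let $h$ be full at $x_0$. By (P), the $b_j(x_0)$ are positive and $b_j(x_0+\delta)=o(b_{j+1}(x_0))$. By \eqref{adj}, $b_j(x_0)\leq b_j(x_0+\delta)+\delta b_{j+1}(x_0)$. Since $\delta$ is arbitrary, the first claim follows.

If $h$ is not full, there are $\delta$ and $j$ such that, on $[x_0,x_0+\delta]$, the function $h_{j+1}$ vanishes (indices mod $n$) and $h_j$ has integral $c>0$. Then $b_{j+1}$ is constant there, and \eqref{adj} gives the second claim.
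\end{proof}

\section{Recurrence relation and the associated string}\label{sec:rec}

Given positive coefficients $a_\nu$, define
\begin{equation}\label{cnu}
c_0=1,\qquad c_j=\|\rho_{0j}\|\ \ (1\leq j\leq p),\qquad c_{\nu+1}=a_\nu c_{\nu-p}\ \ (\nu\geq p),\qquad \gamma_\nu=\frac{c_\nu}{c_{\nu+1}}.
\end{equation}
The substitution $Q_\nu=(-1)^dc_\nu\zeta^\ell q_\nu(z)$ turns \eqref{rec} into
\begin{equation}\label{qrec}
q_{\nu+1}=q_{\nu-p}+\gamma_\nu q_\nu\quad(\ell<p),\qquad q_{\nu+1}=q_{\nu-p}+z\gamma_\nu q_\nu\quad(\ell=p),
\end{equation}
where $q_0=1$ and $q_\nu=0$ for $\nu<0$. Put $x_0=0$ and $x_{\nu+1}=x_\nu+\gamma_\nu$. The \emph{string of the recurrence} has $h_\ell=1$ on $[x_\nu,x_{\nu+1})$, and its other entries vanish there. By \eqref{qrec},
\begin{equation}\label{Tq}
T_{\ell0}(x_\nu,z)=q_\nu(z).
\end{equation}

\begin{proposition}\label{link}
The conclusions of Theorem~\ref{LMthm} hold also when the stars touch. Moreover, $x_\nu\to\infty$, and the Nikishin matrix is a Weyl matrix of the string of the recurrence.
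\end{proposition}

\begin{proof}
Whenever the conclusions of Theorem~\ref{LMthm} hold, $q_\nu'(0)/q_\nu(0)$ is the sum of the reciprocals of the zeros of $\cQ_\nu$, so it is at least $d/B$. By \eqref{Tq}, this forces $x_\nu\to\infty$.

Suppose first that the supports avoid the origin. By Proposition~\ref{weyl}, a subsequence of $N^{x_{dn}}[h]$ converges to a Weyl matrix $N^*$. The polynomials
\[
Q_{\nu,j}(\zeta)=\int\frac{Q_\nu(\zeta)-Q_\nu(\eta)}{\zeta-\eta}\,ds_j(\eta)
\]
satisfy the recurrence in \eqref{rec}. They vanish for $\nu\leq j$ and equal $c_{j+1}\zeta^{\nu-j-1}$ for $j<\nu\leq p$. So the substitution above turns $\zeta^{j+1}Q_{\nu,j}$ into column $j+1$ of $T$, and
\[
N^{x_\nu}_{0,j+1}=\zeta^{j+1}Q_{\nu,j}/Q_\nu\qquad(\nu=dn).
\]
For large $|\zeta|$ we have $|Q_\nu(\eta)/Q_\nu(\zeta)|\leq2^{-\nu}$ on the support of $s_j$. Hence the right side tends to $N_{0,j+1}$, and $N_0^*=N_0$.

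Assume that $N_k^*=N_k$. By Proposition~\ref{weyl}(iii), $m_k(N^*_{k+1}-N_{k+1})$ has no jump on the negative $w_k$-axis. By \eqref{jump}, $N^*_{k+1}=N_{k+1}$ on the support of $\rho_k$, which has a limit point in $(0,\infty)$. So the two rows coincide, and by induction $N^*=N$.

In the general case, let $\rho_k^{(i)}$ be the restriction of $\rho_k$ to $[1/i,\infty)$ plus $1/i$ times Lebesgue measure on $[1,2]$. Then $\rho^{(i)}_{kj}\to\rho_{kj}$ in norm, and $N^{(i)}\to N$. By \eqref{rec}, the sum of the zeros of $\cQ^{(i)}_{\nu+1}$ exceeds that of $\cQ^{(i)}_\nu$ by $a^{(i)}_\nu$, so $a_\nu^{(i)}\leq B\nu$. Pass to a subsequence along which $a_\nu^{(i)}\to a_\nu\geq0$ for all $\nu$.

Suppose that $\nu$ is the first index with $a_\nu=0$. Then $\gamma^{(i)}_\nu\to\infty$, while the earlier steps have finite positive limits. By \eqref{adj} and positivity, $b^{(i)}_\ell\geq\gamma_\nu^{(i)}b^{(i)}_{\ell+1}\geq0$ at $x_\nu^{(i)}$ for $z>0$. So one entry of $N_0T(x_\nu)^{-1}$ vanishes for all $z>0$. But $T(x_\nu)^{-1}$ is an invertible polynomial matrix, which contradicts Lemma~\ref{indep}. Hence all $a_\nu$ are positive.

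The limit polynomials satisfy \eqref{rec} and \eqref{orth}. The zeros of $\cQ_\nu$ lie in $[0,B]$, and they are nonzero by \eqref{qrec}. For $\nu=lp+j$, the recurrence gives
\begin{equation}\label{diag}
\int Q_\nu\zeta^l\,ds_j=a_\nu a_{\nu-p}\cdots a_{j+p}\,c_{j+1}\neq0.
\end{equation}
So the conditions \eqref{orth} are triangular in the basis $(Q_\nu)$, and they determine $Q_\nu$ uniquely. Finally, the strings $h^{(i)}$ converge to $h$, so $N$ is a Weyl matrix of $h$.
\end{proof}

By \eqref{diag}, there are unique linear forms $L_\nu$ in the span of the functions $\zeta^{l-j}N_{1,j+1}$, $lp+j\leq\nu$, such that $\int Q_\mu L_\nu\,d\sigma_0=\delta_{\mu\nu}$ for all $\mu$. These are the type I forms. The rotation invariant part of the Christoffel--Darboux kernel is
\[
\cK_d(\zeta^n,\eta^n)=\sum_{i<d}Q_{in}(\zeta)L_{in}(\eta).
\]
It is the correlation kernel, with respect to $\rho_0$, of the $d$-point multiple orthogonal polynomial ensemble of $(\rho_{01},\dots,\rho_{0p})$.

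\begin{lemma}\label{CD}
Let $\chi=(\chi_0,\dots,\chi_p)=N_1T^{-1}$. Then
\[
\cK_d(s,t)=\int_0^{x_{dn}}h_0(x)\,T_{00}(x,-s)\,\chi_1(x,-t)\,dx .
\]
\end{lemma}

\begin{proof}
Biorthogonality gives $\zeta L_\nu=L_{\nu-1}+a_{\nu+p}L_{\nu+p}$, with $L_{-1}=0$ and $L_j=\zeta^{-j}N_{1,j+1}/c_{j+1}$ for $j<p$. Put $L_\nu=(-1)^d\zeta^{-\ell}l_\nu/c_{\nu+1}$. Then $l_j=N_{1,j+1}$ for $-1\leq j<p$, and
\[
l_{\nu+p}=l_{\nu-1}-\gamma_\nu l_\nu\quad(\ell\geq1),\qquad l_{\nu+p}=l_{\nu-1}-z\gamma_\nu l_\nu\quad(\ell=0).
\]
These are the equations \eqref{adj} for $\chi$, with $\chi_{p+1}=z\chi_0$ and $\chi_{\ell+1}=l_\nu$ on $[x_\nu,x_{\nu+1}]$. So the step $\nu=in$ contributes $\gamma_\nu q_\nu l_\nu=Q_\nu L_\nu$ to the integral.
\end{proof}

\section{Rigidity of strings}\label{sec:rigid}

\subsection{Statement and auxiliary results}

Throughout this section, $N$ is a Weyl matrix of two strings $h$ and $\tilde h$. We assume that $m_k=\int\frac{w_k}{w_k+t}\,d\rho_k(t)$ for some positive, possibly infinite, measures $\rho_k$ on $(0,\infty)$. A tilde marks the objects that belong to $\tilde h$.

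\begin{theorem}\label{rigid}
If the optical length of $h$ is strictly increasing and unbounded, then $\tilde h=h$ almost everywhere.
\end{theorem}

Nothing is assumed about $\tilde h$. Some condition on $h$ is necessary, in contrast with the case $p=1$, because
\[
(I+E_0)(I+2E_1)(I+E_0)=(I+E_1)(I+2E_0)(I+E_1).
\]

Let $\iota$ denote the interior product. We use four identities:
\begin{align}
N_kT^{-1}&=\pm\iota_{u_{k-1}}v_k, & TN^{-1}e_k&=\pm\iota_{v_{k-1}}u_k,\label{id1}\\
m_ku_k-u_k^\circ&=\pm u_{k-1}\wedge\iota_{v_k}u_{k+1}, & v_k&=v_k^\circ\pm m_k\,v_{k-1}\wedge\iota_{u_k}v_{k+1}.\label{id2}
\end{align}
Here $u_k^\circ=T_k\,e_0\wedge\dots\wedge e_{k-1}\wedge e_{k+1}$ is entire. The row $v_k^\circ=v_{k-1}\wedge\big((N_k-m_kN_{k+1})T^{-1}\big)$ is analytic in $\Omega_{k+1}$ by Proposition~\ref{weyl}(iii). At $x=0$ the identities hold because $N$ is unitriangular, and they are preserved by the action of $T\in SL_n$.

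In the next two lemmas, the constants are uniform when $x$ and $\tilde x$ stay bounded. Put $M=6q+2$.

\begin{lemma}\label{bessel}
With the integrand evaluated at $w_k=-t$,
\[
\int_{[1,\infty)}\|u_k\|^2\,\|v_{k-1}\|\,\|v_{k+1}\|\;t^{1-M}d\rho_k(t)\leq C.
\]
\end{lemma}

\begin{proof}
For arbitrary sets $I,J,K$ of the appropriate sizes, let
\[
\Phi=u_{k,I}\,(m_ku_{k,I}-u^\circ_{k,I})\,v_{k-1,J}\,v_{k+1,K}.
\]
By \eqref{id2} and Proposition~\ref{weyl}(ii), $|\Phi(w)|\leq C(1+|w|)^{6q}|\Imag w|^{-3q}$. Therefore its boundary values from above and below are distributions of order at most $3q+1$. On an interval of length $2$ around $-s$, their norms are $O(s^{6q})$ for $s\geq1$; see \cite[Theorem 3.1.11 and its proof]{Hor}.

By \eqref{jump}, the difference of these boundary values is $2\pi i$ times the measure $u_{k,I}^2v_{k-1,J}v_{k+1,K}\,t\,d\rho_k$. This measure is positive, because $w_{k\pm1}=t>0$. So its mass on $[s,s+1]$ is $O(s^{6q})$. Sum over $s$ and over $I,J,K$.
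\end{proof}

The following comparison is the main step. Its point is that the constant does not deteriorate as the two optical lengths approach each other. It uses no hypothesis on either string. Put $M_k=M(k+1)(p-k)$.

\begin{lemma}\label{compare}
If $\Lambda(x)<\tilde\Lambda(\tilde x)$, then
\[
G_k:=\|u_k(x)\|\,\|\tilde v_k(\tilde x)\|\leq C|z|^{M_k}\qquad\text{for }|z|\geq2,\ \Real w_k\geq0.
\]
\end{lemma}

\begin{proof}
For $w_k\geq1$, Proposition~\ref{weyl}(ii) gives $G_k\leq Cw_k^q\|u_k\|/\|\tilde u_k\|$. By Lemma~\ref{type}, this tends to zero as $w_k\to+\infty$. So the numbers
\[
B_k=\max\Big(1,\ \sup_{w_k\geq1}w_k^{-M_k}G_k\Big)
\]
are finite, and $B_{-1}=B_p=1$.

Let $G=u_{k,I}\tilde v_{k,J}$. By \eqref{id2}, $G=m_kP+Q$, where $P$ and $Q$ are analytic in $\Omega_{k+1}$ and
\[
|P|\leq C\|u_k\|\,\|\tilde u_k\|\,\|\tilde v_{k-1}\|\,\|\tilde v_{k+1}\|.
\]
Since $\|u_{k\pm1}\|\|v_{k\pm1}\|\geq1$, it follows that
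\[
|P|\leq C\sqrt{G_{k-1}G_{k+1}}\,\big(\|u_k\|^2\|v_{k-1}\|\|v_{k+1}\|\big)^{1/2}\big(\|\tilde u_k\|^2\|\tilde v_{k-1}\|\|\tilde v_{k+1}\|\big)^{1/2}.
\]
We have $M_k=M+(M_{k-1}+M_{k+1})/2$, and the measure $\rho_k$ is the same for both strings. So Lemma~\ref{bessel} and the Cauchy--Schwarz inequality give
\[
\kappa:=\int_{[1,\infty)}|P(-t)|\,t^{1-M_k}d\rho_k(t)\leq C\sqrt{B_{k-1}B_{k+1}}.
\]

By \eqref{jump}, the function
\[
F(w)=G(w)+\int_{[1,\infty)}\Big(-\frac wt\Big)^{M_k}\frac{P(-t)}{w+t}\,t\,d\rho_k(t)
\]
is analytic in $|w|>1$. By \eqref{order} and Proposition~\ref{weyl}(ii) at $x=0$, it is bounded there by $C(1+\kappa)|\Imag w|^{-q}e^{C|w|^{1/n}}$. Averaging $\log|F|$ over discs of radius $1/2$ removes the factor $|\Imag w|^{-q}$ for $|w|\geq2$. Thus $F$ has order at most $1/n<1/2$, and $|F|\leq C(1+\kappa)$ on $|w|=2$.

The function $w^{-M_k}F$ is bounded on $[2,\infty)$, because $B_k$ is finite. By the Phragm\'en--Lindel\"of theorem it is bounded in $|w|\geq2$. Hence it is analytic at infinity, and it is bounded by its maximum on $|w|=2$. Consequently
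\[
|G(w)|\leq C(1+\kappa)|w|^{M_k}\qquad\text{for }|w|\geq2,\ \Real w\geq0.
\]
On $[1,2]$, $G_k$ is bounded by continuity. We obtain $B_k\leq C\sqrt{B_{k-1}B_{k+1}}$ for $0\leq k<p$. The discrete maximum principle now gives $\log B_k\leq(k+1)(p-k)\log C$. So $\kappa$ is uniformly bounded, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}

Given $\tilde x$ with $\tilde\Lambda(\tilde x)>0$, define $x$ by $\Lambda(x)=\tilde\Lambda(\tilde x)$. Apply Lemma~\ref{compare} at points $x'\uparrow x$. Then apply it at points $x'\downarrow x$, with the two strings interchanged. By continuity, both $\|u_k(x)\|\|\tilde v_k(\tilde x)\|$ and $\|\tilde u_k(\tilde x)\|\|v_k(x)\|$ are $O(|z|^{M_k})$ on the imaginary axis. Let
\[
R=\tilde T(\tilde x)T(x)^{-1}=\sum_{k=0}^p(\tilde TN^{-1}e_k)(N_kT^{-1}).
\]
By \eqref{id1}, $\|R\|\leq C\sum_k\|u_{k-1}\|\|\tilde v_{k-1}\|\|\tilde u_k\|\|v_k\|$. Thus $R$ is an entire function of order less than $1/2$ with polynomial growth on a line. So it is a polynomial, and its degree is bounded in terms of $n$.

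Parametrize the pairs $(x,\tilde x)$ by $s=x+\tilde x$, so that $x$ and $\tilde x$ are nondecreasing Lipschitz functions of $s$. After the diagonal conjugation with $\eta^n=z$, the matrix $R$ becomes $I+\sum_{m\geq1}\eta^mR_m(s)$. The coefficient $R_m$ is supported on the $m$th cyclic diagonal. With $H$ and $\tilde H$ taken at $z=1$,
\begin{equation}\label{Rm}
R_{m+1}'=\tilde x'\tilde HR_m-x'R_mH\quad\text{a.e.},\qquad R_1=\int_0^{\tilde x}\tilde H-\int_0^xH.
\end{equation}

Let $Z$ be the support of the measure $d\Lambda(x(s))$ in the parameter interval. Let $m$ be the largest degree in $\eta$ attained on $Z$, and suppose that $m\geq1$. Then $R_{m+1}$ vanishes on $Z$, so $R'_{m+1}=0$ almost everywhere on $Z$. The set $\{s\in Z:R_m(s)\neq0\}$ is relatively open and nonempty, so it has positive $d\Lambda$-measure. Hence it contains a point where
\[
\tilde x'\tilde HR_m=x'R_mH,\qquad x'\prod_jh_j^{1/n}=\tilde x'\prod_j\tilde h_j^{1/n}>0.
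\]
At this point $x'H$ and $\tilde x'\tilde H$ are cyclic shifts with nonzero weights. So one nonzero entry of $R_m$ forces all $n$ entries of its cyclic diagonal to be nonzero. Then $\det R_m\neq0$, which contradicts $\det R=1$.

Therefore $R_1=0$ on $Z$. By \eqref{Rm}, $\int_0^{\tilde x}\tilde h_j=\int_0^xh_j$ for all $j$, and summing over $j$ gives $\tilde x=x$. As $s$ runs through $Z$, the point $x$ covers $(0,x_*)$, where $\Lambda(x_*)=\tilde\Lambda(\infty)$. So $\tilde h=h$ on $[0,x_*)$.

It remains to exclude $x_*<\infty$, including the case $x_*=0$. In that event $\tilde\Lambda$ is constant on $[x_*,\infty)$. Put $A=\tilde T(x_*+1)\tilde T(x_*)^{-1}$. Lemma~\ref{compare}, with the strings interchanged and $x'\downarrow x_*$, gives
\[
\min_iA_{ii}\leq v_0(x_*)\,A\,u_0(x_*)=v_0(x_*)\,\tilde u_0(x_*+1)\leq Cz^{M_0}\qquad(z\geq2).
\]
The first inequality holds because all entries are nonnegative and $v_0u_0=1$. By (P), $\tilde h$ is not full at $x_*$. But $h$ is full at $x_*$, and $v_0(x_*)=\tilde v_0(x_*)$. This contradicts Lemma~\ref{start}. \qed

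\section{Asymptotics at the center of the star}\label{sec:asym}

\subsection{Definitions and results}

A positive measurable function $f$ is \emph{regularly varying} with index $\alpha$ at $0$ (or at $\infty$) if $f(\xi t)/f(t)\to\xi^\alpha$ for every $\xi>0$ as $t\to0$ (or $t\to\infty$). Fix positive numbers $\alpha_0,\dots,\alpha_{p-1}$ with sum less than one, and put
\[
\alpha_p=1-\sum_{k<p}\alpha_k,\qquad \theta_k=\alpha_0+\dots+\alpha_{k-1}\quad(0\leq k\leq p+1).
\]
With $\gamma_\nu$ as in \eqref{cnu}, let
\[
S_j(d)=\sum_{i<d}\gamma_{in+j},\qquad 0\leq j\leq p.
\]
Up to constant factors, these sums depend only on the recurrence coefficients.

\begin{theorem}\label{main}
For a Nikishin system as in Section~\ref{sec:nik}, the following statements are equivalent.
\begin{itemize}
\item[(a)] For each $0\leq k<p$, the function $t\mapsto\sigma_k(\{|\zeta|^n\leq t\})$ is regularly varying at $0$ with index $\alpha_k$.
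\item[(b)] There are numbers $\varepsilon_\nu>0$ with $\varepsilon_{\nu+1}/\varepsilon_\nu\to1$ such that, for each $0\leq\ell\leq p$ and $\nu=dn+\ell$,
\[
\lim_{d\to\infty}\frac{\cQ_\nu(\varepsilon_\nu s)}{\cQ_\nu(0)}={}_0F_p(\,;\theta_1+1,\dots,\theta_\ell+1,\theta_{\ell+1},\dots,\theta_p;-s),
\]
uniformly on compact subsets of $\mathbb C$.
\item[(c)] There are numbers $X_d\to\infty$ with $X_{d+1}/X_d\to1$, and functions $V_j$ regularly varying at $\infty$ with index $\alpha_j$, such that $S_j(d)\sim V_j(X_d)$ for each $0\leq j\leq p$.
\end{itemize}
If these statements hold, then $\varepsilon_{dn}\sim\prod_{j=0}^p\big(\alpha_jS_j(d)\big)^{-1}$.
\end{theorem}

The Meijer $G$-kernel of \cite{KZ} with parameters $\theta_1-1,\dots,\theta_p-1$ is
\[
\mathbb K(s,t)=\int_0^1\varphi(xs)\,\psi(xt)\,dx,
\]
where
\[
\varphi(s)=\frac{{}_0F_p(\,;\theta_1,\dots,\theta_p;-s)}{\prod_{k=1}^p\Gamma(\theta_k)},\qquad
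\psi(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{\prod_{k=1}^p\Gamma(\omega+\theta_k-1)}{\Gamma(1-\omega)}\,t^{-\omega}\,d\omega .
\]

\begin{theorem}\label{kernel}
Suppose that (a) holds, and write $\varepsilon=\varepsilon_{dn}$. Then
\[
\lim_{d\to\infty}\rho_0((0,\varepsilon])\,\cK_d(\varepsilon s,\varepsilon t)=\frac{\mathbb K(s,t)}{\alpha_0t^{\alpha_0-1}},
\]
locally uniformly for $s\in\mathbb C$ and $t>0$.
\end{theorem}

The denominator is the density of the limit of the rescaled measures $\rho_0(\varepsilon\,\cdot)/\rho_0((0,\varepsilon])$. So the rescaled correlation measures of the ensemble converge vaguely on $(0,\infty)$ to those of the Meijer $G$ process.

Taking $\alpha_k=1/n$ in Theorem~\ref{main} and using Gauss's multiplication formula, we obtain the following.

\begin{corollary}
Suppose that $\sigma_k(\{|\zeta|\leq r\})/r$ has a finite positive limit as $r\to0$, for each $k$. Then, with $\delta_\nu=\varepsilon_\nu^{1/n}/n$,
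\[
\lim_{d\to\infty}\frac{Q_\nu(\delta_\nu\zeta)}{\delta_\nu^\ell\,Q_\nu^{(\ell)}(0)}=\sum_{i\geq0}\frac{(-1)^i\zeta^{in+\ell}}{(in+\ell)!},
\]
uniformly on compact subsets of $\mathbb C$.
\end{corollary}

We use two forms of Karamata's theorem \cite[Chapter 1]{BGT}.

\begin{itemize}
\item[(K1)] Let $\rho$ be a finite positive measure on $(0,\infty)$, and let $0<\beta<1$. The function $\rho((0,w])$ is regularly varying at $0$ with index $\beta$ if and only if $m(w)=\int\frac w{w+t}d\rho(t)$ is. In that case $m(w)\sim\frac{\pi\beta}{\sin\pi\beta}\,\rho((0,w])$.
\item[(K2)] Let $F$ and $G$ be monotone and regularly varying, with indices $a>0$ and $b>-a$. Then $\int^tG\,dF\sim\frac a{a+b}G(t)F(t)$. At $0$ the integral is taken from $0$, where $F$ vanishes, and at $\infty$ it is taken from a fixed point.
\end{itemize}

\subsection{Rescaling and the model string}

For positive constants $g=(g_0,\dots,g_p)$, let $h^g=(g_0h_0,\dots,g_ph_p)$ and $\varepsilon=\prod g_j$. Let $D$ be the diagonal matrix with entries $g_0\cdots g_{j-1}$, $0\leq j\leq p$. Before normalization, the transfer matrix of $h^g$ is $DT(x,\varepsilon z)D^{-1}$. So if $N$ is a Weyl matrix of $h$, then $h^g$ has the Weyl matrix
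\begin{equation}\label{gauge}
N^g_{kj}(z)=\frac{N_{kj}(\varepsilon z)}{g_k\cdots g_{j-1}}.
\end{equation}

The \emph{model string} is $h_j^\infty(x)=x^{\alpha_j-1}$, and we use this parametrization for it. Its optical length is $nx^{1/n}$. Successive integration gives
\begin{equation}\label{Tinf}
T^\infty_{\ell0}(x,z)=\frac{x^{\theta_\ell}}{\theta_1\cdots\theta_\ell}\;{}_0F_p(\,;\theta_1+1,\dots,\theta_\ell+1,\theta_{\ell+1},\dots,\theta_p;xz).
\end{equation}

\begin{lemma}\label{model}
For $w_k>0$, the equation adjoint to \eqref{compound} for the model string has, up to a factor, only one nonnegative solution. The model string has exactly one Weyl matrix. It is given by $N^\infty_{kj}=C_{kj}w_k^{\theta_j-\theta_k}$, where $C_{kj}>0$ and
\begin{equation}\label{Ckj}
C_{kj}\sin\pi(\theta_j-\theta_k)=C_{k+1,j}\,C_{k,k+1}\sin\pi\alpha_k\qquad(k<j).
\end{equation}
\end{lemma}

\begin{proof}
A Weyl matrix exists by (P) and Proposition~\ref{weyl}. Fix $w_k>0$ and consider the propagator of \eqref{compound} over $[X,X+X^{1-1/n}]$. After a diagonal conjugation, it converges as $X\to\infty$ to $\exp(\sum_{j<p}\cE_j+w_k\cE_p)$, which has positive entries. By Birkhoff's theorem \cite{Bir}, these propagators contract Hilbert's projective metric by a fixed factor less than one, and the intervening propagators do not expand it. Using infinitely many disjoint intervals, we find that any two nonnegative solutions of the adjoint equation are proportional. Hence each $v_k$ is unique, and so is the Weyl matrix.

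The choice $g_j=\varepsilon^{\alpha_j}$ only reparametrizes the model string. So \eqref{gauge} gives the stated homogeneity, and (P) gives $C_{kj}>0$. Finally, \eqref{Ckj} follows by taking imaginary parts on the negative axis in Proposition~\ref{weyl}(iii).
\end{proof}

In particular, $m_k^\infty=\int\frac{w_k}{w_k+t}\,d\rho_k^\infty(t)$, where $d\rho_k^\infty$ is a positive multiple of $t^{\alpha_k-1}dt$. Thus Theorem~\ref{rigid} applies to $h^\infty$.

\subsection{Proof of Theorem~\ref{main}}

Let $h$ be the string of the recurrence and $N$ the Nikishin matrix. By Proposition~\ref{link}, $N$ is a Weyl matrix of $h$.

\medskip
\noindent\emph{(a) implies (b).} Apply (K1) and (K2) to \eqref{nikmat}, by downward induction on $k$. We find that $N_{kj}$ is regularly varying at $w_k=0^+$ with index $\theta_j-\theta_k$, and that
\[
N_{kj}(w)\sim\frac{\sin\pi\alpha_k}{\sin\pi(\theta_j-\theta_k)}\,N_{k+1,j}(w)\,m_k(w),\qquad w\to0^+ .
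\]
Here each function is written in its own variable. Choose
\[
g_k(\varepsilon)=\frac{m_k(\varepsilon)}{C_{k,k+1}}\quad(k<p),\qquad g_p(\varepsilon)=\frac{\varepsilon}{g_0\cdots g_{p-1}}.
\]
By \eqref{gauge} and \eqref{Ckj}, $N^g_{kj}\to N^\infty_{kj}$ for $w_k>0$ as $\varepsilon\to0$. Since $N^g_{kj}/w_k$ is the Stieltjes transform of a positive measure, Vitali's theorem extends the convergence to $\Omega_k$. Therefore every limit point of the strings $h^g$ has $N^\infty$ as a Weyl matrix. By compactness and Theorem~\ref{rigid},
\begin{equation}\label{conv}
h^{g(\varepsilon)}\to h^\infty\qquad\text{as }\varepsilon\to0.
\end{equation}

Each $g_j$ is continuous and tends to zero with $\varepsilon$. For large $\nu$, let $\varepsilon_\nu$ be the smallest solution of
\[
\sum_jg_j(\varepsilon)\int_0^{x_\nu}h_j=\sum_j\frac1{\alpha_j}.
\]
Then $\varepsilon_\nu\to0$, because $x_\nu\to\infty$. After normalization, the point $x_\nu$ of $h^{g(\varepsilon_\nu)}$ has the same coordinate as the point $x=1$ of $h^\infty$. So \eqref{conv}, \eqref{Tq} and \eqref{Tinf} give the limit in (b). They also give $g_j(\varepsilon_{dn})S_j(d)\to1/\alpha_j$. Multiplying these relations yields the formula for $\varepsilon_{dn}$.

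The normalized length of the step $[x_\nu,x_{\nu+1}]$ in $h^{g(\varepsilon_\nu)}$ tends to zero, since no entry of $h^\infty$ vanishes on an interval. So $\cQ_{\nu+1}$ has the same scaling limit at the scales $\varepsilon_\nu$ and $\varepsilon_{\nu+1}$. Comparing the coefficients of $s$ gives $\varepsilon_{\nu+1}/\varepsilon_\nu\to1$. The same comparison shows that any two sequences satisfying (b) are asymptotically equal.

\medskip
\noindent\emph{(b) implies (c).} Put $f_\nu=q_\nu(0)$ and $r_\nu=q_\nu'(0)/q_\nu(0)$. The coefficients of $s$ in (b) show that
\[
\frac{r_{\nu+n}}{r_\nu}\to1,\qquad \frac{r_\nu}{r_{\nu+1}}\to1+\frac1{\theta_{\ell+1}}\quad(\ell<p).
\]
Let $X_d=r_{dn}\geq d/B$. From \eqref{qrec} and its derivative at $z=0$, we get $f_{dn}=1$ and
\begin{equation}\label{gam}
\gamma_\nu f_\nu=f_{\nu+1}-f_{\nu-p}\quad(\ell<p),\qquad \gamma_\nu f_\nu=X_{d+1}-X_d\quad(\ell=p).
\end{equation}
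For $\ell<p$ we also get
\[
0<\frac{f_{\nu+1}}{f_{\nu-p}}-1=\frac{r_{\nu+1}-r_{\nu-p}}{r_\nu-r_{\nu+1}}=(\theta_{\ell+1}+o(1))\Big(\frac{r_{\nu+1}}{r_{\nu-p}}-1\Big).
\]
Take logarithms and sum over a residue class. It follows that $f_{d'n+\ell}/f_{dn+\ell}\to\xi^{\theta_\ell}$ whenever $d\to\infty$ and $X_{d'}/X_d\to\xi\in(0,\infty)$.

For $X_d\leq X<X_{d+1}$, set $F_\ell(X)=f_{dn+\ell}$ for $\ell\leq p$, and $F_{p+1}(X)=X_{d+1}$. These functions are nondecreasing and regularly varying with indices $\theta_\ell$. By \eqref{gam} and (K2),
\[
S_j(d)=O(1)+\int^{X_{d-1}}\frac{dF_{j+1}}{F_j}\sim\frac{\theta_{j+1}}{\alpha_j}\,\frac{F_{j+1}(X_d)}{F_j(X_d)}.
\]
This is (c).

\medskip
\noindent\emph{(c) implies (a).} We may take the $V_j$ continuous. Put $g_j=1/(\alpha_jV_j(X))$. Given $\xi>0$, we can choose $d=d(X)$ with $X_d/X\to\xi$ as $X\to\infty$, and then
\[
g_j\int_0^{x_{dn}}h_j=g_jS_j(d)\to\frac{\xi^{\alpha_j}}{\alpha_j}=\int_0^\xi h_j^\infty .
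\]
By monotonicity, $h^g\to h^\infty$. The last part of Proposition~\ref{weyl} and Lemma~\ref{model} give $N^g\to N^\infty$. By \eqref{distort}, this convergence includes the positive $w_k$-axis. So $m_k(\varepsilon w)/m_k(\varepsilon)\to w^{\alpha_k}$ for $w>0$, where $\varepsilon=\prod g_j$. This number is continuous in $X$ and tends to zero, so it takes all small values. Thus $m_k$ is regularly varying at $0$, and (K1) gives (a). \qed

\subsection{Proof of Theorem~\ref{kernel}}

Take $g=g(\varepsilon)$ as in \eqref{conv}. We have shown that $N_1^g\to N_1^\infty$ in $\Omega_1$. By Lemma~\ref{CD} and \eqref{conv},
\begin{equation}\label{Klim}
g_0\,\cK_d(\varepsilon s,\varepsilon t)\to\int_0^1x^{\alpha_0-1}\,T_{00}^\infty(x,-s)\,\chi_1^\infty(x,-t)\,dx ,
\end{equation}
locally uniformly. By (K1), $\rho_0((0,\varepsilon])/g_0\to\varrho$, where $d\rho_0^\infty=\varrho\,\alpha_0t^{\alpha_0-1}dt$.

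It remains to compute $\chi_1^\infty$. Let $\Gamma_*=\prod_{k=1}^p\Gamma(\theta_k)$, and put
\[
b_j(x,z)=\frac{x^{-\theta_j}}{2\pi i\,\Gamma_*}\int_{1-i\infty}^{1+i\infty}\prod_{k=0}^{j-1}\Gamma(\omega+\theta_k+1)\prod_{k=j}^p\Gamma(\omega+\theta_k)\,(xz)^{-\omega}\,d\omega .
\]
These functions solve \eqref{adj} for $h^\infty$, and $b_0(0,z)=1$. They are positive for $z>0$, being Mellin convolutions of positive functions. By Lemma~\ref{model}, they are the entries of $v_0^\infty$.

Since $n\geq3$, the integrals converge up to $\arg z=\pm\pi$. Using $\Gamma(1+\omega)\Gamma(-\omega)=-\pi/\sin\pi\omega$, we find that the jump of $b_1$ at $z=-t$ equals $2\pi i\,x^{-\alpha_0}\,xt\,\psi(xt)/\Gamma_*$. On the other hand, $v_0^\infty-m_0^\infty\chi^\infty$ has no jump there, by Proposition~\ref{weyl}(iii). So \eqref{jump} gives
\[
x^{\alpha_0-1}\,\chi_1^\infty(x,-t)\,\varrho\,\alpha_0t^{\alpha_0-1}=\psi(xt)/\Gamma_* .
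\]
By \eqref{Tinf}, $T^\infty_{00}(x,-s)=\Gamma_*\varphi(xs)$. Substituting these two formulas in \eqref{Klim} completes the proof. \qed

\end{document}
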